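\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Oo}{\mathbb{O}}
\newcommand{\Tt}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}

\title[Counting points in pieces of the exotic nilpotent cone]
{Counting points in pieces of the exotic nilpotent cone by linear algebra}
\author{Claude}
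\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Achar, Henderson and Sommers
that the type-$B$ and type-$C$ pieces of Kato's exotic nilpotent cone have as
many $\F_q$-points as the corresponding nilpotent orbits of types $B_n$ and
$C_n$. We show that each piece is the locus where an explicit matrix has a
given Jordan type. Summing over flags then reduces the theorem to counting
matrices with prescribed zero entries. The proof works for one odd $q$ at a
time, and uses neither characteristic $2$ nor any formula for the size of
an orbit.
\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be an algebraically closed field of odd characteristic, and let
$\F_q$ be a finite subfield. Three nilpotent cones over $\F$ are attached to
the Weyl group $\{\pm1\}\wr S_n$: those of $\fo_{2n+1}$ and $\fsp_{2n}$, and
the \emph{exotic nilpotent cone} of Kato \cite{kato:exotic}. If $V$ is a
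symplectic space of dimension $2n$, the last of these is
\[
\begin{split}
\fN&=\{(v,x)\in V\times S\,|\,x\text{ nilpotent}\},\text{ where}\\
S&=\{x\in\End(V)\,|\,\langle xw,w\rangle=0\text{ for all }w\in V\}.
\end{split}
\]
Every bipartition of $n$ labels an $Sp(V)$-orbit in $\fN$, whereas only some
bipartitions label orbits in the two classical cones.

Achar, Henderson and Sommers \cite{ahs} grouped the orbits of $\fN$ into
\emph{type-$B$ pieces}, one for each nilpotent orbit in $\fo_{2n+1}$, and also
into \emph{type-$C$ pieces}, one for each nilpotent orbit in $\fsp_{2n}$. Their
main theorem, recalled below as Theorem \ref{thm:main}, says that each piece
has as many $\F_q$-points as its orbit. By summation they recovered Lusztig's
theorem \cite{lusztig:notes} that corresponding special pieces in types $B_n$
and $C_n$ have equally many points.

The proof in \cite{ahs}, which is the only one known to us, passes to
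characteristic $2$, where there are bijections between the three cones. It
draws on the classification of nilpotent orbits in that characteristic
\cite{hesselink,spaltenstein}, on Kato's deformation \cite{kato:deformations},
on the structure of the exotic stabilizers, and on Xue's description of
nilpotent pieces \cite{xue}. To return to odd characteristic it invokes the
theorem of Lusztig and Xue \cite[Appendix]{lusztig:unip} that nilpotent pieces
are counted by polynomials independent of the characteristic.

The proof given here needs none of this. Apart from standard linear algebra,
it uses only the parametrizations of orbits which are required to state the
theorem.

In Section 2, we write down maps $\Theta^C:V\times S\to\fgl_{2n}$ and
$\Theta^B:V\times S\to\fgl_{2n+1}$, and show by one rank computation that the
pieces are the preimages of nilpotent orbits of the general linear group. The
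formula for $\Theta^C$ is that of Kato's bijection in characteristic $2$
\cite[Section 4]{kato:deformations}, and $\Theta^B$ is obtained by adding one
column to the matrix used in \cite[Section 4]{ahs}. In odd characteristic these
maps do not take values in the classical Lie algebras, but it turns out that
they still produce each Jordan type the right number of times.

In Section 3, we prove this for $\Theta^C$. The Jordan types in a finite family
of nilpotent matrices can be recovered by counting, for each flag $(F_i)$, the
members which send every $F_i$ into $F_{i-1}$. We use all flags, isotropic or
not. For a fixed flag the count can be made entry by entry, and the coordinates
of $v$ take the place of the diagonal entries of a symmetric matrix. In Section
4, we treat $\Theta^B$ by applying the same count to the form which defines
the orthogonal group.

\section{Bipartitions and Jordan types}

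Let $\cQ_n$ be the set of \emph{bipartitions} of $n$, that is, of pairs
$(\rho;\sigma)$ of partitions with $|\rho|+|\sigma|=n$. Partitions are padded
with infinitely many zeroes. We say that an endomorphism has \emph{type
$\lambda$} if it is nilpotent with Jordan type $\lambda$; its $k$th power then
has rank $\sum_i(\lambda_i-k)^+$, where $a^+=\max\{a,0\}$. The letter $X$
stands for $B$ or $C$, and we put $\eps=1$ if $X=B$ and $\eps=0$ if $X=C$.

\subsection{The classical nilpotent cones}

Let $\tV$ be a $(2n+1)$-dimensional space with a nondegenerate symmetric form.
We assume that $V$, $\tV$ and their forms are defined over the prime field, and
write $\fg^B=\fo(\tV)$ and $\fg^C=\fsp(V)$.

Following \cite[Section 2]{ahs}, attach to $(\rho;\sigma)\in\cQ_n$ the sequence
\begin{equation}\label{eqn:pi}
\pi=(2\rho_1+\eps,\,2\sigma_1-\eps,\,2\rho_2+\eps,\,2\sigma_2-\eps,\cdots).
\end{equation}
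Call $i$ an \emph{ascent} if $\pi_i<\pi_{i+1}$. Since $\pi_i\geq\pi_{i+2}$ for
all $i$, no two ascents are consecutive. Define $\lambda=\Phi^X(\rho;\sigma)$
by replacing both $\pi_i$ and $\pi_{i+1}$ with their average, for each ascent
$i$. If $i$ is not an ascent, the same inequalities give
$\lambda_i\geq\frac12(\pi_i+\pi_{i+1})\geq\lambda_{i+1}$. So $\lambda$ is a
weakly decreasing sequence of integers, eventually zero, and it is a partition
of $2n+\eps$.

The nilpotent orbits of $SO(\tV)$ in $\fg^B$, and of $Sp(V)$ in $\fg^C$, are
determined by their Jordan types \cite[Section 1]{jantzen}. In the labelling of
\cite{ahs} they are indexed by
\[
\cQ_n^X=\{(\mu;\nu)\in\cQ_n\,|\,\mu_i\geq\nu_i-1-\eps,\
\nu_i\geq\mu_{i+1}-1+\eps\text{ for all }i\},
\]
the orbit with label $(\mu;\nu)$ being
\[
\cO^X_{\mu;\nu}=\{y\in\fg^X\,|\,y\text{ has type }\Phi^X(\mu;\nu)\}.
\]

\subsection{The exotic nilpotent cone and its pieces}

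Write $V=U\oplus U^*$, where the summands are isotropic and
$\langle u,f\rangle=f(u)$ for $u\in U$, $f\in U^*$. Part (1) of the following
classification is \cite[Proposition 2.3, Lemma 2.5]{ah}, found independently in
\cite{travkin}. Part (2) is due to Kato \cite{kato:exotic}, in the form given in
\cite[Theorem 6.1]{ah}; see also \cite[Theorem 3.1]{sun}.

\begin{thm}[Kato, Achar--Henderson, Travkin]\label{thm:exotic}
\leavevmode
\begin{enumerate}
\item The $GL(U)$-orbits of pairs $(v,z)$, with $v\in U$ and $z\in\End(U)$
nilpotent, are indexed by $\cQ_n$. For a pair with label $(\rho;\sigma)$, we
have $\dim\F[z]v=\rho_1$, and the types of $z$ on $U$ and on $U/\F[z]v$ are
respectively
\[
(\rho_1+\sigma_1,\rho_2+\sigma_2,\cdots)\quad\text{and}\quad
(\sigma_1+\rho_2,\sigma_2+\rho_3,\cdots).
\]
\item The map $(v,z)\mapsto(v,z\oplus z^*)$ induces a bijection from these
orbits to the $Sp(V)$-orbits in $\fN$.
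\end{enumerate}
\end{thm}

Let $\Oo_{\rho;\sigma}$ denote the orbit in $\fN$ with label $(\rho;\sigma)$.

\begin{defn}
The \emph{type-$X$ piece} $\Tt^X_{\mu;\nu}$ attached to $(\mu;\nu)\in\cQ_n^X$
is the union of the orbits $\Oo_{\rho;\sigma}$ such that
$\Phi^X(\rho;\sigma)=\Phi^X(\mu;\nu)$.
\end{defn}

In \cite{ahs} the last condition is written $(\rho;\sigma)^X=(\mu;\nu)$. The
result to be proved is \cite[Theorem 2.23]{ahs}.

\begin{thm}[Achar--Henderson--Sommers]\label{thm:main}
Let $\F_q$ be any finite subfield of $\F$.
\begin{enumerate}
\item If $(\mu;\nu)\in\cQ_n^B$, then
$|\Tt^B_{\mu;\nu}(\F_q)|=|\cO^B_{\mu;\nu}(\F_q)|$.
\item If $(\mu;\nu)\in\cQ_n^C$, then
$|\Tt^C_{\mu;\nu}(\F_q)|=|\cO^C_{\mu;\nu}(\F_q)|$.
\end{enumerate}
\end{thm}

The numbers $|\Oo_{\rho;\sigma}(\F_q)|$ and $|\cO^X_{\mu;\nu}(\F_q)|$ are known
to be polynomials $P_{\rho;\sigma}(q)$ and $P^X_{\mu;\nu}(q)$
\cite{sun,lusztig:notes}. Since $q$ takes infinitely many values, the theorem
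is equivalent to the identities
$\sum_{(\rho;\sigma)^X=(\mu;\nu)}P_{\rho;\sigma}(t)=P^X_{\mu;\nu}(t)$, which are
its second formulation in \cite{ahs}. These polynomials play no part in our
argument.

\subsection{Describing the pieces by Jordan types}

Put $V^C=V$ and $V^B=\F e\oplus V$, where $e$ is a new basis vector. For
$(v,x)\in V\times S$, define $\Theta^X(v,x)\in\End(V^X)$ by the following rules,
in which $w\in V$:
\begin{equation}\label{eqn:theta}
\begin{split}
\Theta^C(v,x)&:\ w\mapsto xw+\langle v,w\rangle v,\\
\Theta^B(v,x)&:\ w\mapsto xw+\langle v,w\rangle e,\qquad e\mapsto -v.
\end{split}
\end{equation}
Both maps are $Sp(V)$-equivariant, if we let $Sp(V)$ fix $e$.

\begin{prop}\label{prop:jordan}
Let $(v,x)\in V\times S$ and $y=\Theta^X(v,x)$.
\begin{enumerate}
\item $y$ is nilpotent if and only if $x$ is nilpotent.
\item If $(v,x)\in\Oo_{\rho;\sigma}$, then $y$ has type $\Phi^X(\rho;\sigma)$.
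\end{enumerate}
\end{prop}

\begin{proof}
Put $v'=v$ if $X=C$ and $v'=e$ if $X=B$, so that $yw=xw+\langle v,w\rangle v'$
for $w\in V$.

For (1) we argue as in \cite[Proposition 3.1]{ahs}. Elements of $S$ are
self-adjoint, so $\langle v,x^iv\rangle$ has the form $\langle w,w\rangle$ or
$\langle xw,w\rangle$, and vanishes. Hence $y$ agrees with $x$ on $L=\F[x]v$.
It induces zero on $(L+\F v')/L$, and induces the same map as $x$ on
$V^X/(L+\F v')\cong V/L$. This proves (1).

For (2) we may assume that $v\in U$ and $x=z\oplus z^*$, as in Theorem
\ref{thm:exotic}. We fix $k\geq1$ and compute $\rk y^k$. The subspace
$U'=U+\F v'$ is $y$-stable, $y$ agrees with $z$ on $U$, and
$V^X=U'\oplus U^*$. For $f\in U^*$ we have $yf=z^*f+f(v)v'$, and so
\[
y^kf=(z^*)^kf+\sum_{i+j=k-1}f(z^iv)\,y^jv'.
\]
Thus $y^k$ is block triangular, and $\rk y^k=r+r'+\rk\delta$, where
$r=\dim z^kU$, $r'=\dim y^kU'$, and $\delta$ is the map
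\[
\ker\bigl((z^*)^k\bigr)=(U/z^kU)^*\longrightarrow U'/y^kU',\qquad
f\mapsto\sum_{i+j=k-1}f(z^iv)\,y^jv'.
\]
Let $d$ and $d'$ be the least nonnegative integers such that $z^dv\in z^kU$ and
$y^{d'}v'\in y^kU'$; both are at most $k$. The vectors $z^iv$ with $i<d$ are
linearly independent modulo $z^kU$, and the vectors $y^jv'$ with $j<d'$ are
linearly independent modulo $y^kU'$. So $\rk\delta$ is the number of terms in
the sum with $i<d$ and $j<d'$, which is $(d+d'-k)^+$.

If $X=C$, then $(r',d')=(r,d)$. If $X=B$, then $y^jv'=-z^{j-1}v$ for $j\geq1$,
and $y^kU'=z^kU+\F z^{k-1}v$. So $(r',d')=(r,d+1)$ when $d<k$, and
$(r',d')=(r+1,k)$ when $d=k$. In every case,
\begin{equation}\label{eqn:rank}
\rk y^k=2r+(2d+\eps-k)^+=\max\{2r,\ 2(r+d)+\eps-k\}.
\end{equation}
Since $r+d=\dim(z^kU+\F[z]v)$, Theorem \ref{thm:exotic}(1) gives
\[
r=\sum_i(\rho_i+\sigma_i-k)^+,\qquad
r+d=\rho_1+\sum_i(\sigma_i+\rho_{i+1}-k)^+.
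\]

Now let $\pi$ be as in \eqref{eqn:pi}, and put $\Pi_m=\sum_{i\leq m}(\pi_i-k)$
for $m\geq0$. Then
\[
\Pi_{2j}=2\sum_{i\leq j}(\rho_i+\sigma_i-k),\qquad
\Pi_{2j+1}=2\rho_1+\eps-k+2\sum_{i\leq j}(\sigma_i+\rho_{i+1}-k).
\]
The summands decrease weakly with $i$, so the maxima of these expressions over
$j\geq0$ are $2r$ and $2(r+d)+\eps-k$. Hence $\rk y^k=\max_m\Pi_m$.

Finally, let $\lambda=\Phi^X(\rho;\sigma)$ and
$\Lambda_m=\sum_{i\leq m}(\lambda_i-k)$. We have $\Lambda_m=\Pi_m$ unless $m$
is an ascent, in which case $\Pi_m<\Lambda_m=\frac12(\Pi_{m-1}+\Pi_{m+1})$. The
two sequences therefore have the same maximum, and
\[
\rk y^k=\max_m\Lambda_m=\sum_i(\lambda_i-k)^+.
\]
As this holds for all $k\geq1$, $y$ has type $\lambda$.
\end{proof}

\begin{exam}
Take $(\rho;\sigma)=((1^3);(3))$. For $k=1,2,3,4$ we find $r=4-k$ and $d=1$.
By \eqref{eqn:rank}, the ranks of the powers of $y$ are $7,4,2,0$ if $X=C$, and
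$8,5,2,0$ if $X=B$. The types are thus $(4^221^2)$ and $(4^231^2)$, as obtained
by averaging the ascents of $(2,6,2,0,2,0,0,\cdots)$ and
$(3,5,3,-1,3,-1,1,\cdots)$.
\end{exam}

\begin{rmk}
In characteristic $2$, the case $X=C$ of Proposition \ref{prop:jordan} is
contained in \cite[Section 3]{ahs}, where it is deduced from a comparison of
Springer correspondences.
\end{rmk}

For the rest of the paper we work over $\F_q$, and let $V$, $\tV$, $S$ and
$\fg^X$ stand for their sets of $\F_q$-points. Jordan types do not change under
extension of the field. So by Proposition \ref{prop:jordan}, Theorem
\ref{thm:main} will follow once we show that, for every partition $\lambda$ of
$2n+\eps$,
\begin{equation}\label{eqn:goal}
|\{(v,x)\in V\times S\,|\,\Theta^X(v,x)\text{ has type }\lambda\}|
=|\{y\in\fg^X\,|\,y\text{ has type }\lambda\}|.
\end{equation}

\section{Comparing exotic and symplectic cones over a finite field}

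Let $W$ be an $N$-dimensional vector space over $\F_q$. By a \emph{flag} we mean
a chain of subspaces $0=F_0\subseteq F_1\subseteq\cdots\subseteq F_N=W$, with
repetitions allowed. An endomorphism $y$ \emph{lowers} the flag if
$yF_i\subseteq F_{i-1}$ for $1\leq i\leq N$. Members of a family of
endomorphisms are always counted with multiplicity.

\begin{lem}\label{lem:flags}
Suppose that two finite families of endomorphisms of $W$ have, for each flag,
equally many members lowering that flag. Then they have, for each partition
$\lambda$ of $N$, equally many members of type $\lambda$.
\end{lem}

\begin{proof}
Let $m_\lambda$ and $m'_\lambda$ be the numbers to be compared. For $y$ of type
$\lambda$, put $d_i(\lambda)=\dim\ker(y^i)$; these integers determine
$\lambda$. For another partition $\kappa$ of $N$, let $c_{\kappa\lambda}$ be
the number of flags lowered by $y$ such that $\dim F_i=d_i(\kappa)$ for all
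$i$. This does not depend on the choice of $y$, which is unique up to
conjugacy. Only nilpotent endomorphisms lower flags, so summing the hypothesis
over all flags of these dimensions gives
$\sum_\lambda c_{\kappa\lambda}(m_\lambda-m'_\lambda)=0$.

A flag lowered by $y$ satisfies $F_i\subseteq\ker(y^i)$. Hence
$c_{\kappa\lambda}=0$ unless $d_i(\kappa)\leq d_i(\lambda)$ for all $i$, and
$c_{\lambda\lambda}=1$. The matrix $(c_{\kappa\lambda})$ is therefore
unitriangular, and $m_\lambda=m'_\lambda$.
\end{proof}

\begin{defn}
An \emph{exotic form} on $W$ is a pair $(f,\alpha)$, where $f\in W^*$ and
$\alpha$ is an alternating form on $W$. Its \emph{underlying bilinear form} is
\[
\beta(w,w')=\alpha(w,w')+f(w)f(w').
\]
A \emph{staircase} in $W$ is a finite, possibly empty, sequence of pairs of
subspaces $(F_i,G_i)$ with $F_1\subseteq F_2\subseteq\cdots$ and
$G_1\supseteq G_2\supseteq\cdots$. A bilinear form $\beta$ \emph{vanishes on}
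the staircase if $\beta(F_i,G_i)=0$ for all $i$.
\end{defn}

We say that an exotic form vanishes on a staircase, or is nondegenerate, when
this is true of its underlying bilinear form. However, it is always the pairs
$(f,\alpha)$ that we count. Both halves of Theorem \ref{thm:main} rest on the
next observation.

\begin{prop}\label{prop:staircase}
The number of symmetric forms on $W$ which vanish on a given staircase equals
the number of exotic forms which vanish on it.
\end{prop}

\begin{proof}
As for any two chains of subspaces, there is a basis $e_1,\cdots,e_N$ of $W$
such that every $F_i$ and every $G_i$ is spanned by basis vectors. Write
$\beta_{ab}$, $\alpha_{ab}$ and $f_a$ for coordinates in this basis. The
vanishing condition says that $\beta_{ab}=0$ for all $(a,b)$ in
\[
D=\{(a,b)\,|\,e_a\in F_i\text{ and }e_b\in G_i\text{ for some }i\}.
\]
This set has the following property:
\begin{equation}\label{eqn:diagonal}
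\text{if $(a,b)\in D$ and $(b,a)\in D$, then $(a,a)\in D$ or $(b,b)\in D$.}
\end{equation}
Indeed, suppose that $e_a\in F_i\cap G_j$ and $e_b\in G_i\cap F_j$. If $i\leq j$
then $e_a\in F_i\cap G_i$, and if $j\leq i$ then $e_b\in F_j\cap G_j$.

Let $s$ be the number of $a$ with $(a,a)\notin D$, and let $t$ be the number of
pairs $a<b$ such that neither $(a,b)$ nor $(b,a)$ lies in $D$. The number of
symmetric forms vanishing on the staircase is clearly $q^{s+t}$.

For an exotic form we have $\beta_{aa}=f_a^2$, so the diagonal conditions leave
$q^s$ choices for $f$. Fix one of them. For each pair $a<b$ we must then choose
$\alpha_{ab}$, which affects only the entries
\[
\beta_{ab}=f_af_b+\alpha_{ab}\quad\text{and}\quad
\beta_{ba}=f_af_b-\alpha_{ab}.
\]
If neither is required to vanish, there are $q$ choices. If exactly one is,
there is one choice. If both are, then $f_af_b=0$ by \eqref{eqn:diagonal}, and
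again there is one choice. The total is $q^{s+t}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Identify $y\in\End(V)$ with the bilinear form $\langle y\,\cdot,\cdot\rangle$.
Then $\fsp(V)$ becomes the set of symmetric forms. The map
$(v,x)\mapsto(\langle v,\cdot\rangle,\langle x\,\cdot,\cdot\rangle)$ is a
bijection from $V\times S$ to the set of exotic forms, and by \eqref{eqn:theta}
the underlying bilinear form corresponds to $\Theta^C(v,x)$. Finally, $y$ lowers
a flag $(F_i)$ exactly when its form vanishes on the staircase
$(F_i,F_{i-1}^\perp)$. By Proposition \ref{prop:staircase}, Lemma
\ref{lem:flags} applies to the families $\fsp(V)$ and
$(\Theta^C(v,x))_{(v,x)\in V\times S}$. This gives \eqref{eqn:goal} for $X=C$.
\end{proof}

\begin{rmk}
The triangularity in Lemma \ref{lem:flags} is well known. Karp and Thomas
\cite{kt} identify the numbers $c_{\kappa\lambda}$, up to normalization, with
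the monomial coefficients of the $q$-Whittaker functions. For counts by rank of
matrices whose forced zeroes form a Ferrers diagram, see Haglund \cite{haglund},
and \cite[Section 4]{cgr} for symmetric and alternating matrices.
\end{rmk}

\section{Comparing exotic and orthogonal cones over a finite field}

An element of an orthogonal Lie algebra is the ratio of an alternating form to
a nondegenerate symmetric form. We will let both forms vary, and replace the
symmetric one with an exotic form. For this we need to add nondegeneracy to
Proposition \ref{prop:staircase}.

\begin{prop}\label{prop:nondeg}
The number of nondegenerate symmetric forms on $W$ which vanish on a given
staircase equals the number of nondegenerate exotic forms which vanish on it.
\end{prop}

\begin{proof}
We use induction on $\dim W$. Sort the forms counted in Proposition
\ref{prop:staircase} by their left radical $K=\{w\,|\,\beta(w,W)=0\}$. A
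symmetric form descends to $W/K$. So does an exotic form $(f,\alpha)$: for
$w\in K$ we have $f(w)^2=\beta(w,w)=0$, and hence also $\alpha(w,W)=0$. Thus the
forms of either kind which have left radical $K$ and vanish on the staircase
correspond bijectively to the nondegenerate forms of the same kind on $W/K$
which vanish on the image of the staircase. By induction, the two counts agree
for every $K\neq0$. The totals agree by Proposition \ref{prop:staircase}, so the
counts agree for $K=0$ too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Take $\dim W=N=2n+1$. Let $A$ be the set of alternating forms on $W$, let
$\Sigma$ be the set of nondegenerate symmetric forms, and let $E$ be the set of
nondegenerate exotic forms. Proposition \ref{prop:nondeg} for the empty
staircase gives $|E|=|\Sigma|\neq0$. A nondegenerate bilinear form $\beta$ and
a form $\gamma\in A$ determine an endomorphism $y$ of $W$ by
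\[
\beta(yw,w')=\gamma(w,w')\quad\text{for all }w,w'\in W.
\]
In this way we obtain two families of endomorphisms, indexed by $\Sigma\times A$
and $E\times A$.

We check the hypothesis of Lemma \ref{lem:flags}. Fix a flag $(F_i)$, and sort
the members of each family according to the chain of subspaces
\[
G_i=\{w'\in W\,|\,\beta(F_i,w')=0\},\qquad 0\leq i\leq N.
\]
This is a decreasing chain with $\dim G_i=N-\dim F_i$. Fix any chain $(G_i)$
with these two properties. By comparing dimensions, a nondegenerate $\beta$
gives rise to this chain if and only if it vanishes on the staircase
$(F_i,G_i)$. By Proposition \ref{prop:nondeg}, equally many elements of $\Sigma$
and of $E$ do so. For any such $\beta$ we have
$F_{i-1}=\{w\,|\,\beta(w,G_{i-1})=0\}$, so $y$ lowers the flag if and only if
$\gamma(F_i,G_{i-1})=0$ for $1\leq i\leq N$. This last condition involves only
$\gamma$. The hypothesis therefore holds, and the two families have equally many
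members of each type $\lambda$. It remains to identify these two numbers.

Fix $\beta\in\Sigma$. As $\gamma$ runs over $A$, $y$ runs once over the
orthogonal Lie algebra of $\beta$. Nondegenerate symmetric forms on $W$ are
classified by their discriminant, and $N$ is odd, so $\beta$ is isometric to a
scalar multiple of the form on $\tV$. Rescaling a form does not change its Lie
algebra. Hence the first number is $|\Sigma|$ times the right-hand side of
\eqref{eqn:goal} for $X=B$.

Fix $(f,\alpha)\in E$, with underlying form $\beta$. The radical of $\alpha$ is
nonzero because $N$ is odd, and it meets $\ker f$ trivially because $\beta$ is
nondegenerate. So it is spanned by a vector $e$ with $f(e)=1$, and $\alpha$ is
nondegenerate on $\ker f$. Identify the symplectic space $\ker f$ with $V$. Then
$W=\F_qe\oplus V$, and
\[
\beta(ae+w,a'e+w')=aa'+\langle w,w'\rangle
\qquad(a,a'\in\F_q,\ w,w'\in V).
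\]
Each $\gamma\in A$ can be written, for a unique $(v,x)\in V\times S$, as
\[
\gamma(ae+w,a'e+w')=
\langle xw,w'\rangle+a'\langle v,w\rangle-a\langle v,w'\rangle.
\]
The corresponding endomorphism is $y(ae+w)=\langle v,w\rangle e+xw-av$, which is
$\Theta^B(v,x)$. Hence the second number is $|E|$ times the left-hand side of
\eqref{eqn:goal} for $X=B$. Cancelling $|E|=|\Sigma|$ completes the proof.
\end{proof}

\begin{rmk}
Bordering the matrix of $\alpha$ with $f$ and $-f$ identifies $E$ with the set
of invertible alternating matrices of size $2n+2$. So $|\Sigma|=|E|$ is the
known fact that these are as numerous as the invertible symmetric matrices of
size $2n+1$; see Jones \cite{jones} and \cite[Section 3]{llmpsz}. Proposition
\ref{prop:nondeg} refines that equality by taking two flags into account.
\end{rmk}

\end{document}
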